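\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Tight thresholds in online Ramsey games\\ on random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online \(F\)-avoidance game, the edges of \(K_n\) arrive in random
order, and Painter must give each of them one of \(q\) colors on arrival
without completing a monochromatic copy of \(F\). Marciniszyn, Sp\"ohel and
Steger conjectured a formula for the threshold of this game, for every \(q\)
and every \(F\) whose \(2\)-density drops sufficiently when a suitable edge
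is deleted. Noever established the formula for \(2\)-balanced graphs. We
prove the conjecture in full and extend it to sufficiently dense
\(k\)-uniform hypergraphs, including all cliques on more than \(2k\) vertices.
We also show that, for every graph with a cycle and every \(q\ge2\), the online
threshold is polynomially smaller than the offline one.
\end{abstract}

\section{Introduction}

Fix a \(k\)-uniform hypergraph \(F\), or \emph{\(k\)-graph} for short. In the
\emph{online \(F\)-avoidance game}, the edges of the complete \(k\)-graph on
\(n\) vertices are revealed in a uniformly random order. Painter gives each
edge one of \(q\) colors before she sees the next one, and she loses when a
monochromatic copy of \(F\) appears. A function \(N_0(n)\) is a
\emph{threshold} of the game if she can asymptotically almost surely
(a.a.s.) survive \(N\) steps whenever \(N\ll N_0\), while every strategy
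a.a.s.\ loses within \(N\) steps whenever \(N\gg N_0\). The game is due to
Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali~\cite{FKRRT}, who found
the threshold \(n^{4/3}\) for the triangle and two colors.

The relevant densities of a \(k\)-graph \(F\) are
\[
 m(F)=\max_{H\subseteq F,\ e(H)\ge1}\frac{e(H)}{v(H)}
 \qquad\text{and}\qquad
 m_k(F)=\max_{H\subseteq F,\ e(H)\ge2}\frac{e(H)-1}{v(H)-k}.
\]
We also define numbers \(w_q=w_q(F)\) by
\begin{equation}\label{eq:w}
 w_0=k,\qquad
 w_q=\min_{H\subseteq F,\ e(H)\ge1}\frac{v(H)-k+w_{q-1}}{e(H)}\quad(q\ge1).
\end{equation}
Thus \(w_1=1/m(F)\). For graphs, \(1/w_q\) is usually denoted by
\(\overline m_2^{\,q}(F)\).

Let \(F\) be a graph containing a cycle. If Painter sees all \(N\) edges
before coloring any, then the threshold is \(n^{2-1/m_2(F)}\) for every
\(q\ge2\), by the theorem of R\"odl and Ruci\'nski~\cite{RR}. In the online
game, Marciniszyn, Sp\"ohel and Steger~\cite{MSS1} proved that a greedy
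strategy a.a.s.\ survives \(N\) steps whenever
\begin{equation}\label{eq:greedy}
 N\ll n^{2-w_q(F)}.
\end{equation}
For some graphs Painter can do better~\cite{MSS1,BMS}. In~\cite{MSS2},
the bound \eqref{eq:greedy} was shown to be tight for \(q=2\) under the
hypothesis below, and the same was conjectured for more colors.

\begin{conjecture}[Marciniszyn, Sp\"ohel and Steger~\cite{MSS1,MSS2}]\label{c:mss}
Let \(F\) be a graph that contains a cycle and has an edge \(e_0\) with
\(m_2(F-e_0)\le1/w_2(F)\). Then, for every \(q\ge2\), the threshold of the
online \(F\)-avoidance game with \(q\) colors is \(n^{2-w_q(F)}\).
\end{conjecture}

The closest earlier result is due to Noever~\cite{Noever}. Using sparse
regularity and hypergraph containers, he proved the conjecture when \(F\) is
\emph{\(2\)-balanced}, that is, when \(F\) itself attains \(m_2(F)\). This
covers cliques and cycles. Our main result removes the restriction.

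\begin{theorem}\label{thm:main}
Conjecture~\ref{c:mss} is true.
\end{theorem}

One cannot deduce this by passing to a subgraph of largest \(2\)-density.
For example, let \(F\) be the disjoint union of a triangle and the Petersen
graph, and let \(e_0\) lie in the triangle. Then \(m_2(F-e_0)=7/4\) and
\(1/w_2(F)=9/5\). The threshold for \(F\) is therefore
\(n^{\frac32(1-3^{-q-1})}\), whereas for the triangle it is
\(n^{\frac32(1-3^{-q})}\).

The method also applies to hypergraphs, for which we know of no earlier
thresholds in this game, even with two colors. Put
\(c_k=\frac1{2k}\binom{2k}{k}\).

\begin{theorem}\label{thm:hyper}
Let \(k\ge3\) and \(q\ge2\). Let \(F\) be a \(k\)-graph with
\(m(F)\ge c_k+1\) that has an edge \(e_0\) with \(m_k(F-e_0)\le1/w_2(F)\).
Then the threshold of the online \(F\)-avoidance game with \(q\) colors is
\(n^{k-w_q(F)}\). In particular, if \(\ell>2k\) and \(h=\binom{\ell}{k}\),
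then the threshold for \(K_\ell^{(k)}\) is
\[
 n^{\left(k-\frac{\ell-k}{h-1}\right)\left(1-h^{-q}\right)}.
\]
\end{theorem}

The upper bounds come from the deterministic online Ramsey game, in which a
second player, Builder, chooses the edges. Belfrage, M\"utze and
Sp\"ohel~\cite{BMS} showed that a winning strategy on a sparse board gives an
upper bound in the random game, but noted that the bounds of~\cite{MSS2} did
not all seem easy to recover in this way. Balogh and Butterfield~\cite{BB}
used their approach to separate the online and offline thresholds for the
triangle with any number of colors. We obtain this separation with no
assumption on \(F-e_0\).

\begin{theorem}\label{thm:gap}
Let \(k,q\ge2\), and let \(F\) be a \(k\)-graph with two intersecting edges.
In the \(q\)-color online Ramsey game, Builder can force a monochromatic copy
of \(F\) on a board \(G\) with \(m_k(G)=m_k(F)\). Consequently, there is an
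\(\varepsilon=\varepsilon(F,q)>0\) such that Painter a.a.s.\ loses the online
\(F\)-avoidance game within \(n^{k-1/m_k(F)-\varepsilon}\) steps.
\end{theorem}

The starting point is the recent theorem of Chen, Lin and Song~\cite{CLS}
that Builder can force every \(d\)-degenerate graph on a \(d\)-degenerate
board. They play a small game on a set of vertices, keep the few vertices on
which it produced something useful, and discard the others, so that the
wasted edges are charged to discarded vertices. The survival game of
Kierstead and Konjevod~\cite{KK} lets them repeat this along nested sets. We
use the same scheme, with density in place of degeneracy. Their small game is
a single star, while ours is a whole strategy supplied by an
Erd\H{o}s--Szekeres type induction. The outcome is that Painter may be assumed
to use one fixed color on every edge that is not drawn into a dense part of the
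board. Builder can then attach a copy of \(F-e_0\) in that color to each edge
he intends to draw, which takes the color out of play. These rooted copies of
\(F-e_0\) are the configurations that are counted in~\cite{MSS2,Noever}.

\section{Proof of the main theorem}\label{sec:proof}

We work with \(k\)-graphs for an arbitrary \(k\ge2\). Every strategy of
Builder starts from a finite set of isolated vertices chosen in advance. The
\emph{board} is the colored \(k\)-graph drawn so far on this set.

The \((p,k,t)\)-\emph{survival game}, where \(p\ge k\), starts with a finite
set of live vertices. In a round, Presenter names a set \(P\) of \(p\) live
vertices, and Chooser answers with a \(k\)-set \(X\subseteq P\). The set \(X\)
is recorded, and the vertices of \(P\setminus X\) cease to be live. Presenter's
goal is a set of \(t\) live vertices all of whose \(k\)-subsets have been
recorded.

\begin{theorem}[Kierstead and Konjevod~\cite{KK}]\label{thm:survival}
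For all \(p\ge k\) and \(t\), Presenter can win the \((p,k,t)\)-survival game
if the initial set is large enough.
\end{theorem}

To charge edges to discarded vertices, we use closed sets in the sense
familiar from Hrushovski's amalgamation constructions~\cite{Hrushovski}. For
\(w>0\), a \(k\)-graph \(G\) and \(B\subseteq V(G)\), put
\[
 \mu_w(G,B)=|B|-w\,e(G[B]),\qquad \mu_w(G)=\mu_w(G,V(G)).
\]
We call \(G\) \emph{\((w,\lambda)\)-thin} if \(\mu_w(G,B)\ge k-\lambda\)
whenever \(B\) contains an edge. We call \(G\) \emph{\(w\)-sparse} if it is
\((w,w)\)-thin; for \(e(G)\ge2\) this means \(m_k(G)\le1/w\). A set
\(A\subseteq V(G)\) is \emph{closed} in \(G\) if \(\mu_w(G,B)\ge\mu_w(G,A)\)
for all \(B\supseteq A\). We omit \(w\) and \(\lambda\) when they are fixed.

\begin{lemma}\label{lem:closed}
Fix \(w\) and \(\lambda\).
\begin{enumerate}
\item[(a)] If \(A\) is closed in \(G\), then \(\mu_w(G,B)\ge\mu_w(G,B\cap A)\)
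for all \(B\). In particular, every set that is closed in \(G[A]\) is closed
in \(G\).
\item[(b)] If \(A\) is closed in \(G\) and \(f\subseteq A\) is a non-edge,
then \(A\) is closed in \(G+f\). If moreover \(G\) and \(G[A]+f\) are thin,
then \(G+f\) is thin.
\item[(c)] Let \(G=G_1\cup G_2\), and suppose that \(X=V(G_1)\cap V(G_2)\) is
closed in \(G_1\). Then \(V(G_2)\) is closed in \(G\). If moreover \(X\)
contains no edge of \(G_1\), and \(G_1\) and \(G_2\) are thin, then \(G\) is
thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the submodular inequality
\[
 \mu_w(G,B)-\mu_w(G,B\cap A)\ge\mu_w(G,A\cup B)-\mu_w(G,A).
\]
In (b), adding \(f\) lowers \(\mu_w\) by \(w\) on every superset of \(A\), so
\(A\) stays closed. For thinness, only sets \(B\supseteq f\) need to be
checked, and (a) reduces them to subsets of \(A\).

In (c), every \(B\supseteq V(G_2)\) satisfies
\[
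 \mu_w(G,B)-\mu_w(G,V(G_2))=\mu_w(G_1,B\cap V(G_1))-\mu_w(G_1,X)\ge0.
\]
For the second assertion, note that \(G[V(G_2)]=G_2\). If \(B\) contains an
edge of \(G_2\), then \(\mu_w(G,B)\ge k-\lambda\) by (a). If \(B\) contains
edges of \(G_1\) only, then
\(\mu_w(G,B)\ge\mu_w(G_1,B\cap V(G_1))\ge k-\lambda\).
\end{proof}

A move \(f\) of Builder is \emph{free} if the \(k\)-set \(f\) is closed in the
board just before the move. For a color \(c\), the \emph{\(c\)-game} is the
online Ramsey game with the additional rule that Painter must answer every
free move with \(c\). She is unrestricted on all other moves. The next lemma,
which is the heart of the paper, shows that Builder may assume such a rule.

\begin{lemma}\label{lem:step}
Fix \(q\), \(w\), \(\lambda\) and an isomorphism-closed family \(\mathcal T\)
of \(q\)-colored \(k\)-graphs. Suppose that, for every color \(c\), Builder has
a strategy in the \(c\)-game that ends with a thin board belonging to
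\(\mathcal T\). Then he has a strategy in the ordinary \(q\)-color game that
ends with a thin board \(G\) having a closed set \(A\) with
\(G[A]\in\mathcal T\).
\end{lemma}

\begin{proof}
Let \(\Sigma_c\) be the given strategy for the \(c\)-game. A
\emph{\((c,i)\)-position} is a board that can arise after exactly \(i\) moves
when Builder follows \(\Sigma_c\) in the \(c\)-game. All these boards are thin,
since thinness passes to subgraphs. We prove the following statement for all
nonnegative integers \(i_1,\ldots,i_q\).

\medskip
\noindent\(S(i_1,\ldots,i_q)\): \emph{In the ordinary game, Builder can reach a
thin board in which some closed set induces a member of \(\mathcal T\) or, for
some \(c\), a copy of a \((c,i_c)\)-position.}

\medskip
\noindent The lemma follows by taking each \(i_c\) larger than the length of
every play of \(\Sigma_c\).

We use induction on \(i_1+\dots+i_q\). If some \(i_c\) is zero, then the
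initial board of \(\Sigma_c\) suffices. Suppose that all \(i_c\) are positive,
and call a board as in \(S(i_1,\ldots,i_q)\) a \emph{success}.

Fix \(c\) and play the strategy obtained by induction when \(i_c\) is replaced
by \(i_c-1\). If the resulting thin board \(G\) is not a success, then some
closed set \(A\) induces a \((c,i_c-1)\)-position outside \(\mathcal T\). Let
\(f\subseteq A\) be the next move of \(\Sigma_c\) in a play leading to this
position. If \(f\) is not closed in \(G[A]\), Builder draws it. Every answer
is legal in the \(c\)-game, so he obtains a success by
Lemma~\ref{lem:closed}(b). If \(f\) is closed in \(G[A]\), he leaves it
undrawn, and we call \((A,f)\) a \emph{\(c\)-trap}. In this case \(f\) is
closed in \(G\) by Lemma~\ref{lem:closed}(a). We have thus found a strategy
\(\Pi_c\), on \(p_c\ge k\) vertices say, that ends with a success or with a
thin board containing a \(c\)-trap.

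The aim is now to place traps of all \(q\) colors on the same \(k\)-set. Put
\(n_q=k\). For \(c=q,\ldots,1\), use Theorem~\ref{thm:survival} to choose
\(n_{c-1}\) so that Presenter wins the \((p_c,k,n_c)\)-survival game on
\(n_{c-1}\) vertices. Builder starts with a set \(V_0\) of \(n_0\) vertices and
plays \(q\) stages.

Stage \(c\) begins with a set \(V_{c-1}\) of size \(n_{c-1}\) that contains no
edge. Builder follows Presenter's winning strategy on \(V_{c-1}\). When
Presenter names \(P\), Builder runs \(\Pi_c\) on \(P\). If this run ends with a
success, he stops altogether. Otherwise it ends with a \(c\)-trap \((A,f)\),
and he takes \(f\) as Chooser's answer. Since \(f\) was not drawn, every edge
of the run meets the discarded set \(P\setminus f\). Hence the live set still
contains no edge, and the next run can begin. Unless Builder stops, the stage
produces an \(n_c\)-set \(V_c\subseteq V_{c-1}\) that contains no edge and each
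of whose \(k\)-subsets was chosen in this stage.

Let \(G\) be the board when Builder stops or completes stage \(q\). Number the
runs that ended with a trap by \(1,\ldots,L\) in order of time. Let run \(s\)
have vertex set \(P_s\), board \(G_s\) and trap \((A_s,f_s)\). For
\(0\le s\le L\), put
\[
 U_s=V_0\setminus\bigcup_{t\le s}(P_t\setminus f_t),\qquad R_s=G[U_s].
\]
The edges of \(R_s\) are exactly those drawn after run \(s\). Therefore
\begin{equation}\label{eq:glue}
 R_{s-1}=G_s\cup R_s,\qquad P_s\cap U_s=f_s .
\end{equation}
The \(k\)-graph \(R_L\) is either edgeless or consists of a successful run
and isolated vertices, so it is thin. Each \(f_s\) is a closed non-edge of
\(G_s\). By \eqref{eq:glue} and Lemma~\ref{lem:closed}(c), every \(R_s\) is
thin, and \(U_s\) is closed in \(R_{s-1}\). By Lemma~\ref{lem:closed}(a), a set
that is closed in \(R_t\) is then closed in \(R_s\) for all \(s\le t\). In
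particular, if the last run was a success, then so is \(G=R_0\).

Suppose instead that all stages were completed, and put \(f=V_q\). This
\(k\)-set is closed in the edgeless \(k\)-graph \(R_L\), and hence in every
\(R_s\). Let \(c\) be any color. As \(f\subseteq V_c\), some run \(s\) of stage
\(c\) has \(f_s=f\). Apply Lemma~\ref{lem:closed}(c) to \eqref{eq:glue} with
the roles of the two parts exchanged. It shows that \(P_s\) is closed in
\(R_{s-1}\). Since \(f\) is still undrawn, \(G[P_s]=G_s\). It follows that
\(A_s\) is closed in \(G\) and still induces the same \((c,i_c-1)\)-position,
with next move \(f\).

Builder now draws \(f\). Whichever color \(c\) Painter uses, the corresponding
set \(A_s\) induces a \((c,i_c)\)-position. By Lemma~\ref{lem:closed}(b), the
new board is a success.
\end{proof}

We pass from Builder's strategies to the random game by the following lemma.
For graphs it is the theorem of Belfrage, M\"utze and Sp\"ohel~\cite{BMS}.
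Their second moment argument works for every \(k\), and we include it for
completeness.

\begin{lemma}\label{lem:transfer}
Let \(F\) be a \(k\)-graph with at least one edge. Suppose that Builder can
force a monochromatic \(F\) in the \(q\)-color game on a board \(G\) with
\(m(G)\le1/w\). If \(N\gg n^{k-w}\), then Painter a.a.s.\ loses the online
\(F\)-avoidance game with \(q\) colors within \(N\) steps.
\end{lemma}

\begin{proof}
We may assume that \(N=o(n^k)\). Suppose that the strategy uses \(a\) vertices
and at most \(L\) moves. Divide the random process into \(L\) phases of
\(\lfloor N/L\rfloor\) steps, and put \(p=\lfloor N/L\rfloor/\binom nk\). Then
\(p\to0\) and \(n^wp\to\infty\). We claim that a.a.s., after phase \(i\),
either Painter has lost, or some board \(G\) arising after \(i\) moves of the
strategy has \(\Omega(n^ap^i)\) color-preserving embeddings in the random
board. The embeddings need not be induced. The case \(i=0\) is trivial, and
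the case \(i=L\) proves the lemma.

Let \(G\) be given for some \(i<L\). If the strategy ends at \(G\), Painter has
lost. Otherwise let \(f\) be the next move. For every \(k\)-set \(g\) not yet
revealed, let \(d(g)\) count the color-preserving embeddings of \(G\) that send
\(f\) to \(g\). The expected number of uncolored embeddings of \(G+f\) is
\(O(n^ap^{i+1})\). There are only finitely many possible pairs \((G,f)\), so
Markov's inequality gives \(\sum_g d(g)=\Omega(n^ap^i)\) a.a.s.

The sum \(\sum_g d(g)^2\) is at most the number of pairs of uncolored
embeddings of \(G\) with the same image of \(f\). If the two images of \(G+f\)
intersect in a copy of \(J\), then the images of \(G\) together have
\(2a-v(J)\) vertices and \(2i+1-e(J)\) edges. Here \(e(J)\ge1\) and
\(v(J)\ge w\,e(J)\), so \(n^{v(J)}p^{e(J)}\to\infty\). By Markov's inequality
again, a.a.s.
\[
 p\sum_g d(g)^2=o\big((n^ap^{i+1})^2\big).
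\]

Condition on the first \(i\) phases, and let \(Y\) be the sum of \(d(g)\) over
the edges \(g\) of the next phase. Each unrevealed \(k\)-set appears in that
phase with the same probability \(p'=(1+o(1))p\), and these events are
pairwise negatively correlated. Thus \(\mathbb EY=\Omega(n^ap^{i+1})\) and
\(\operatorname{Var}Y\le p'\sum_g d(g)^2=o((\mathbb EY)^2)\). By Chebyshev's
inequality, a.a.s.\ \(Y\ge\mathbb EY/2\). In at least \(Y/q\) of the embeddings
counted by \(Y\), the image of \(f\) receives the same color. This proves the
claim for \(i+1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put \(w=\lambda=1/m_k(F)\). In the \(c\)-game, Builder draws the edges of \(F\)
on \(V(F)\) in any order. If \(G\) is the board just before the move \(f\), then
every \(B\supseteq f\) satisfies \(\mu_w(G,B)\ge\mu_w(F,B)+w\ge k\). So all
moves are free, and the copy of \(F\) has color \(c\). By
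Lemma~\ref{lem:step}, Builder can force a monochromatic \(F\) in the ordinary
game on a \(w\)-sparse board \(G\). This gives \(m_k(G)=m_k(F)\).

Since \(F\) has two intersecting edges, \(w<k\). Every set \(B\) containing an
edge of \(G\) therefore has \(\mu_w(G,B)>0\), so \(m(G)<1/w\). The strategy has
finitely many final boards, and hence all of them satisfy
\(m(G)\le1/(w+2\varepsilon)\) for some \(\varepsilon>0\). Now apply
Lemma~\ref{lem:transfer}.
\end{proof}

To reach the exact exponent, we apply Lemma~\ref{lem:step} once for each
additional color, with a different value of \(w\) each time.

\begin{lemma}\label{lem:builder}
Let \(F\) be a \(k\)-graph with \(w_1\le1\). Suppose that \(F\) is
\((w_1/2)\)-sparse and that \(F-e_0\) is \(w_2\)-sparse for some edge \(e_0\).
Then, for every \(q\ge1\), Builder can force a monochromatic \(F\) in the
\(q\)-color game on a board \(G\) with \(m(G)\le1/w_q\).
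\end{lemma}

\begin{proof}
Put \(u=w_1/2\). Taking a single edge for \(H\) in \eqref{eq:w} shows that
\(w_j\le w_{j-1}\). Since \(v(H)-k\ge u(e(H)-1)\) for every \(H\) in
\eqref{eq:w}, induction gives \(w_j\ge u\). Hence
\begin{equation}\label{eq:range}
 u\le w_j\le w_{j-1}\le2u\le1\qquad(j\ge2).
\end{equation}

For a family \(Z\) of \(k\)-sets, let \(Z(B)\) denote the number of members of
\(Z\) contained in \(B\). A family \(Z\) of non-edges of \(G\) is
\emph{\(w\)-light} in \(G\) if
\begin{equation}\label{eq:light}
 \mu_w(G,B)-(w-u)Z(B)\ge k-u\qquad\text{whenever }Z(B)\ge1.
\end{equation}
It is \emph{\(w\)-safe} if in addition
\begin{equation}\label{eq:safe}
 \mu_w(G,B)-wZ(B)\ge0\qquad\text{whenever }Z(B)\ge1.
\end{equation}
A \(j\)-colored board \(G\) is \emph{\(j\)-final} if it has a \(w_j\)-safe
family \(Z\), possibly empty, such that every extension of the coloring to a
\(j\)-coloring of \(G+Z\) contains a monochromatic \(F\).

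We show by induction on \(j\) that, in the \(j\)-color game, Builder can reach
a board that is \((w_j,2u)\)-thin and \(j\)-final. This suffices. Indeed, for
\(j=q\) he then wins by drawing \(Z\), and thinness and \eqref{eq:safe} give
\(\mu_{w_q}(G+Z,B)\ge0\) for all \(B\).

For \(j=1\), take the edgeless board on \(V(F)\) and \(Z=E(F)\). Condition
\eqref{eq:light} says that \(F\) is \(u\)-sparse, and \eqref{eq:safe} says that
\(m(F)\le1/w_1\).

Let \(j\ge2\), and write \(w=w_j\), \(w'=w_{j-1}\) and \(x=w'-w\). By
\eqref{eq:range}, we have \(0\le x\le w'-u\). Closed sets and free moves will
refer to \(w\). Fix a color \(c\). We describe a strategy for the \(c\)-game.

Builder simulates his \((j-1)\)-color strategy on a set \(V\), using the colors
other than \(c\), and he keeps enough spare vertices outside \(V\). A
\emph{guard} on a \(k\)-set \(f\subseteq V\) is a copy \(T_f\) of \(F-e_0\) in
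which \(f\) plays the role of \(e_0\) and all other vertices are previously
unused spare vertices. Before each move \(f\) of the simulation, Builder draws
a guard on \(f\). If Painter then gives \(f\) the color \(c\), he stops.
Otherwise the simulation continues until it reaches a \((j-1)\)-final board
with a \(w'\)-safe family \(Z\). Builder finishes by drawing a guard on every
member of \(Z\).

We first bound the contribution of one guard. For a vertex set \(B\), put
\[
 \gamma_f(B)=\mu_w\big(T_f,B\cap V(T_f)\big)-|B\cap f|.
\]
If \(f\subseteq B\), then \eqref{eq:w} gives
\(\mu_w(T_f+f,B\cap V(T_f))\ge k-w'\), so \(\gamma_f(B)\ge-x\). If
\(f\not\subseteq B\), then \(\gamma_f(B)\ge0\). This is clear when \(B\)
contains no edge of \(T_f\). When it contains one, we use that \(T_f\) is
\(w\)-sparse, because \(w\le w_2\), and obtain
\begin{equation}\label{eq:guard}
 \gamma_f(B)\ge k-w-|B\cap f|\ge1-w\ge0.
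\end{equation}

Let \(H\) be a \((w',2u)\)-thin \(k\)-graph on \(V\), and let \(Y\) be
\(w'\)-light in \(H\). Let \(G\) consist of \(H\), guards on all members of
\(E(H)\cup Y\), and the unused spare vertices. Then
\begin{equation}\label{eq:compare}
 \mu_w(G,B)\ \ge\ \mu_w(H,B\cap V)+\sum_{f\in E(H)\cup Y}\gamma_f(B)
 \ \ge\ \mu_{w'}(H,B\cap V)-xY(B).
\end{equation}
We claim that \(G\) is \((w,2u)\)-thin, and that
\begin{equation}\label{eq:free}
 \mu_w(G,B)\ge k-w\quad\text{if \(B\) contains an edge of \(T_f\) for some
 \(f\in Y\).}
\end{equation}
Let \(B\) contain an edge of \(G\). There are three cases.

If \(Y(B)\ge1\), then \eqref{eq:compare}, the inequality \(x\le w'-u\) and the
lightness of \(Y\) give \(\mu_w(G,B)\ge k-u\ge k-w\).

Next suppose that \(Y(B)=0\) and that \(B\) contains an edge of some guard
\(T_f\) with \(f\not\subseteq B\). The quantity \(\mu_{w'}(H,B\cap V)\) is
either equal to \(|B\cap V|\) or at least \(k-2u\ge k-1\). In both cases it is
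at least \(|B\cap f|\). Keeping the term \(\gamma_f(B)\) in \eqref{eq:compare}
and using \eqref{eq:guard}, we get
\[
 \mu_w(G,B)\ge\mu_{w'}(H,B\cap V)+\gamma_f(B)\ge k-w.
\]

In the remaining case, \(Y(B)=0\) and \(B\) contains an edge of \(H\). Then
\eqref{eq:compare} gives \(\mu_w(G,B)\ge k-2u\). The sets in \eqref{eq:free}
belong to the first two cases, so both claims follow.

We apply this with \(H\) the current board of the simulation. If \(f\) is the
next move, then \(H+f\) is \((w',2u)\)-thin, which implies that \(Y=\{f\}\) is
\(w'\)-light in \(H\). At the end of the simulation we take \(Y=Z\). In either
situation, when Builder draws an edge \(g\) of a guard on a member of \(Y\), the
current board is a subgraph of \(G-g\). By \eqref{eq:free}, every superset of
\(g\) has \(\mu_w\ge k\) at that moment. So the move is free, and every guard
is monochromatic in color \(c\). The case \(Y=\emptyset\) shows that the board
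is also \((w,2u)\)-thin after each move of the simulation.

If Painter gives a move of the simulation the color \(c\), she completes a
monochromatic \(F\), and the board is \(j\)-final with the empty family.
Otherwise, \eqref{eq:compare} with \(Y=Z\) turns \eqref{eq:light} and
\eqref{eq:safe} for \(H\) and \(w'\) into the same inequalities for \(G\) and
\(w\). So \(Z\) is \(w\)-safe in \(G\). A coloring of \(Z\) that uses \(c\)
completes a monochromatic \(F\) with a guard, and one that avoids \(c\) creates
a monochromatic \(F\) in \(H+Z\). Hence \(G\) is \(j\)-final.

This works for every \(c\). By Lemma~\ref{lem:step}, Builder can reach, in the
ordinary \(j\)-color game, a \((w,2u)\)-thin board \(G^*\) with a closed set
\(A\) such that \(G^*[A]\) is \(j\)-final. By Lemma~\ref{lem:closed}(a), a
\(w\)-safe family in \(G^*[A]\) is \(w\)-safe in \(G^*\). Thus \(G^*\) is
\(j\)-final, and the induction is complete.
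\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound on the threshold is \eqref{eq:greedy}. For the upper bound, we
check the assumptions of Lemma~\ref{lem:builder} with \(k=2\). We have
\(w_1\le1\) because \(F\) contains a cycle, and \(F-e_0\) is \(w_2\)-sparse by
hypothesis. Let \(H\subseteq F\) have an edge. If \(v(H)\ge4\), then
\(v(H)-2\ge v(H)/2\ge w_1e(H)/2\). If \(v(H)\le3\), then
\(v(H)-2\ge(e(H)-1)/2\ge w_1(e(H)-1)/2\). So \(F\) is \((w_1/2)\)-sparse. By
Lemmas~\ref{lem:builder} and~\ref{lem:transfer}, Painter a.a.s.\ loses within
\(N\) steps whenever \(N\gg n^{2-w_q}\).
\end{proof}

\section{Proof of the hypergraph theorem}\label{sec:hyper}

For \(k\ge3\) we also need a lower bound. Painter uses the greedy strategy
of~\cite{MSS1}. The difficulty is that the configurations forcing her choices
may overlap, and we handle this by grouping them into clusters.

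\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Since \(k\ge3\), we have \(c_k\ge k\), and therefore
\begin{equation}\label{eq:dense}
 w_1\le\frac1{c_k+1}\le\frac1{k+1}.
\end{equation}
By convexity of \(y\mapsto\binom{k+y}{k}\),
\begin{equation}\label{eq:convex}
 \binom{k+y}{k}-1\le2c_ky\qquad(0\le y\le k).
\end{equation}

\emph{The upper bound.} Let \(H\subseteq F\) have an edge. If \(v(H)\ge2k\),
then \(v(H)-k\ge v(H)/2\ge w_1e(H)/2\). If \(v(H)<2k\), then \eqref{eq:dense}
and \eqref{eq:convex} give \(v(H)-k\ge w_1(e(H)-1)/2\). Thus \(F\) is
\((w_1/2)\)-sparse, and Lemmas~\ref{lem:builder} and~\ref{lem:transfer} apply.
Note that \eqref{eq:range} holds as well.

\emph{The lower bound.} For \(1\le j\le q\), let \(H_j\subseteq F\) attain the
minimum that defines \(w_j\) in \eqref{eq:w}. Painter gives each new edge the
largest color \(j\ge2\) for which no copy of \(H_j\) in color \(j\) is created.
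If there is no such \(j\), she uses color \(1\). She can lose only in color
\(1\).

Suppose that she has lost. We show that, for each \(j\), the board contains a
subgraph \(S_j\) whose colors are at most \(j\) and which satisfies
\[
 1\le e(S_j)\le e(F)^j,\qquad \mu_{w_j}(S_j)\le0.
\]
There are finitely many possible \(k\)-graphs \(S_q\), and for
\(N\ll n^{k-w_q}\) the expected number of copies of each after \(N\) steps is
\(o(1)\). So this will prove the lower bound.

For \(S_1\), take a copy of \(H_1\) in color \(1\). Let \(j\ge2\), and write
\(S=S_{j-1}\), \(w=w_j\), \(w'=w_{j-1}\) and \(x=w'-w\). By \eqref{eq:range},
\(0\le x\le w_1/2\le w\). Every edge \(f\) of \(S\) was refused color \(j\), so
it lies in a copy \(K_f\) of \(H_j\) whose other edges have color \(j\). In
particular, \(f\) is the only edge of \(S\) in \(K_f\). By \eqref{eq:w},
\begin{equation}\label{eq:minimal}
 \mu_w(J)\ge\mu_w(K_f)=k-w'\quad\text{for all \(J\subseteq K_f\) with
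 \(e(J)\ge1\).}
\end{equation}

Join two edges \(f,f'\) of \(S\) if \(K_f\) and \(K_{f'}\) share an edge, and
call the resulting components \emph{clusters}. For a cluster \(C\), let
\(G_C=\bigcup_{f\in C}K_f\), and let \(X_C=\bigcup_{f\in C}f\) be the set of
vertices covered by \(C\). If \(\mu_w(G_C)\le0\) for some \(C\), take
\(S_j=G_C\). Otherwise, we claim that every cluster satisfies
\begin{equation}\label{eq:cluster}
 \mu_w(G_C)\le|X_C|-w'|C|.
\end{equation}

Order \(C\) so that each \(K_f\) after the first shares an edge with an earlier
one, and build \(G_C\) in this order. When \(K_f\) is added, \(\mu_w\) of the
union decreases by \(\mu_w(J)-\mu_w(K_f)\), where \(J\) is the intersection of
\(K_f\) with the previous union. By \eqref{eq:minimal}, this amount is
nonnegative. If \(f\) is covered by earlier members of \(C\), then \(f\) is a
non-edge of \(J\), and \eqref{eq:minimal} applied to \(J+f\) shows that the
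decrease is at least \(w\).

Let \(a\) be the number of steps of this last kind, and put \(b=|C|-1-a\) and
\(y=|X_C|-k\). Each of the other \(b\) steps covers a new vertex of \(X_C\), so
\(b\le y\). Moreover,
\[
 0<\mu_w(G_C)\le k-w'-aw.
\]
Since \(|X_C|-w'|C|=k-w'+y-(a+b)w'\), it suffices to show that \(bw'+ax\le y\).
If \(y\ge k+1\), then \eqref{eq:dense} gives
\[
 ax\le aw<k\le y(1-w')\le y-bw'.
\]
If \(y\le k\), then \(a+b\le2c_ky\) by \eqref{eq:convex}, and \eqref{eq:dense}
gives
\[
 bw'+ax=bw+(a+b)x\le yw_1(1+c_k)\le y.
\]
This proves \eqref{eq:cluster}.

Let \(S_j\) be the union of all the \(G_C\). They are edge-disjoint, and each
\(X_C\) lies in \(V(S)\). Hence
\[
 \mu_w(S_j)\le v(S)+\sum_C\big(\mu_w(G_C)-|X_C|\big)\le v(S)-w'e(S)\le0,
\]
as required.

\emph{Cliques.} Let \(F=K_\ell^{(k)}\) with \(\ell>2k\). Then
\[
 m(F)=\frac h\ell\ge\frac1{2k+1}\binom{2k+1}{k}=\frac{2k}{k+1}\,c_k\ge c_k+1 .
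\]
Put \(\beta=(\ell-k)/(h-1)\) and \(a_j=\beta+(k-\beta)h^{-j}\). This sequence
is decreasing and satisfies \(a_0=k\) and \(ha_j=\ell-k+a_{j-1}\). In
particular, \(a_1=\ell/h=w_1\le1\) and \(a_2\ge a_1/2\). Using
\(\binom{\ell-1}{k}=h-k/a_1\), we find that
\begin{align*}
 a_2(h-2)&=\ell-k+a_1-2a_2\le\ell-k,\\
 a_2\Big(\binom{\ell-1}{k}-1\Big)&=\ell-k+(a_1-a_2)-\frac{ka_2}{a_1}
 \le\ell-k+\frac12-\frac k2\le\ell-1-k.
\end{align*}
By convexity, \(a_2\big(\binom vk-1\big)\le v-k\) for all \(k\le v\le\ell-1\).
So every proper subgraph \(H\) of \(F\) is \(a_2\)-sparse. If such an \(H\) has
an edge and \(j\ge2\), then
\[
 v(H)-k+a_{j-1}\ge a_2(e(H)-1)+a_{j-1}\ge a_je(H).
\]
By induction, the minimum in \eqref{eq:w} is always attained by \(F\), and
\(w_j=a_j\). Thus \(F-e_0\) is \(w_2\)-sparse, the first part of the theorem
applies, and \(k-w_q=(k-\beta)(1-h^{-q})\).
\end{proof}

\section{Concluding remarks}

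We have confirmed Conjecture~\ref{c:mss} and its analogue for \(k\)-graphs with
\(m(F)\ge c_k+1\). For the same targets, the proof also solves the
deterministic game. By Lemma~\ref{lem:transfer} and the lower bounds, the
density \(1/w_q(F)\) in Lemma~\ref{lem:builder} cannot be lowered. Hence the
online Ramsey density defined in~\cite{BMS} equals \(1/w_q(F)\), and the
infimum in its definition is attained. This applies, for instance, to every
complete graph on at least three vertices and every number of colors.

Theorem~\ref{thm:hyper} does not cover the cliques \(K_\ell^{(k)}\) with
\(k<\ell\le2k\). The first of them is \(K_4^{(3)}\), which satisfies the
hypothesis on \(F-e_0\) but is not \((w_1/2)\)-sparse. Is the greedy strategy
optimal for it?

Some hypothesis on \(F\) is needed for the formula \(n^{k-w_q(F)}\), but
Lemma~\ref{lem:step} and Theorem~\ref{thm:gap} require none on \(F-e_0\). The
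value of \(\varepsilon(F,q)\) that we obtain is tiny, because it comes from
iterating the survival game. Under the hypothesis of Conjecture~\ref{c:mss},
the true gap between the exponents is \(w_q(F)-1/m_2(F)\), which decays
exponentially in \(q\). Can one take \(\varepsilon(F,q)\ge C^{-q}\) for every
graph \(F\) with a cycle, where \(C\) depends only on \(F\)?

\end{document}
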